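\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ird}[1]{\int_{\R^d}{#1}\,dx}
\newcommand{\U}{\mathcal U_\star}
\newcommand{\E}{\mathsf E}
\newcommand{\F}[2]{\mathcal F[#1\,|\,#2]}

\begin{document}

\title{Nonlinear diffusions: best matching and monotone delays from a single identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
At each time, a solution of the porous medium or fast diffusion equation has the same second moment as exactly one Barenblatt function of the same mass. A theorem of Dolbeault and Toscani states that this function is the closest one in relative entropy, and that the corresponding time shift is monotone. We read both statements off one identity, whose proof takes a few lines. The sign comes from the fact that a convex function lies above its tangents. The argument needs no Fisher information, no large time asymptotics, no change of variables and no optimization with respect to the scale. It applies to weak solutions and to every exponent for which the delay is defined.

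\medskip\noindent\textbf{Keywords:} porous medium equation; fast diffusion; Barenblatt solutions; second moment; relative entropy; best matching; delay.

\noindent\textbf{Mathematics Subject Classification:} 35K55, 35K65, 35B40.
\end{abstract}

\section{Introduction}\label{Sec:Intro}

Let $d\ge1$, $p\neq1$, and let $u$ solve
\begin{equation}\label{Eq}
\frac{\partial u}{\partial t}=\Delta u^p\quad\mbox{in }(0,+\infty)\times\R^d
\end{equation}
starting from a probability density with finite second moment:
\begin{equation}\label{Data}
u_0\ge0\,,\quad\ird{u_0}=1\,,\quad\ird{|x|^2\,u_0}<+\infty\,.
\end{equation}
For large times $u$ approaches the Barenblatt solution, see~\cite{FK,V}. We write this solution in terms of its pressure:
\begin{equation}\label{Barenblatt}
\U(t,x)=\Big(\frac{p-1}p\,V_t(x)\Big)_+^{\frac1{p-1}}\,,\quad V_t(x):=a\,t^{\frac2\mu-1}-\frac{|x|^2}{2\,\mu\,t}\,,\quad\mu:=2+d\,(p-1)\,.
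\end{equation}
The constant $a$ has the sign of $p-1$ and normalizes the mass to $1$. We assume throughout that $p>d/(d+2)$, which is the condition for $\U$ to have a finite second moment. In particular $\mu>0$.

The second moment that $u$ has at time $t$ is reached by $\U$ at a unique time $t+\tau(t)$. The main result of J.~Dolbeault and G.~Toscani in~\cite{DT}, Theorem~3 there, has two parts. First, $\U(t+\tau(t),\cdot)$ is the \emph{best matching} Barenblatt function, in the sense that it minimizes the relative entropy. Second, the \emph{delay} $\tau$ is monotone.

In Theorem~\ref{Thm:Main} we obtain the two parts together. The idea is to compare $u$ and the Barenblatt function with the same second moment to a third, arbitrary, Barenblatt function. Since the pressure is a combination of $1$ and $|x|^2$, the difference of the two relative entropies does not depend on the third function, and it is a multiple of $\tau'$. This is identity~\eqref{Key}. The equation enters only through conservation of mass and the classical formula for the derivative of the second moment. All earlier proofs also use that formula. We justify it for weak solutions in Section~\ref{Sec:Moment}, and a reader who accepts it can go from Section~\ref{Sec:Main} to the short proof in Section~\ref{Sec:Delays}.

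\medskip We now compare with earlier work. In~\cite{DT}, a power of the second moment is differentiated twice. Its convexity or concavity follows from a Cauchy--Schwarz inequality for the Fisher information, and its slope at infinity is identified by the convergence theory of~\cite{DD}. The authors point out afterwards that the resulting bound on the slope is equivalent to the moment--entropy inequality of~\cite{CHV,LYZ}, and to the nonnegativity of the relative entropy of W.I.~Newman and J.~Ralston~\cite{N,R}. Best matching is treated separately, by differentiating with respect to the scale.

The closest arguments, and the shortest that we know of, are older. For $d/(d+2)<p<1$, Dolbeault and Toscani~\cite[Sections~2 and~4]{DT1} first optimize the scale. In variables that depend on the solution, they then show that its derivative is a negative multiple of the relative entropy. The return to the original variables, which gives an integral formula for the delay when $1-1/d<p<1$, is carried out in~\cite{DT2}; see~\cite[Chapter~6]{BDNS} for a later use of such variables. For $1<p<2$, A.~Ohara and T.~Wada~\cite{OW} develop a Legendre duality on a family of Barenblatt-type densities. They derive the matching of moments from an optimality condition, deduce a Pythagorean relation \cite[Proposition~3]{OW}, and express the speed of the second moments by means of the relative entropy.

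Thus both equalities in~\eqref{Key} have counterparts in~\cite{DT1,OW}, and the sign has the same origin there as here. Using a Pythagorean relation to certify a minimum is also a classical idea, see I.~Csisz\'ar~\cite{C}. Our contribution is a shorter route, not a new ingredient. Compared with~\cite{DT}, the second derivative and the limit $t\to+\infty$ disappear. Compared with~\cite{DT1,DT2,OW}, the gain is smaller: starting from~\eqref{Key} removes the optimization step, the Legendre duality, the change of variables and the evaluation of integrals of the profile, and treats $p<1$ and $p>1$ at once.

\section{Notations and main result}\label{Sec:Main}

By a solution of~\eqref{Eq}--\eqref{Data} we mean the standard nonnegative solution $u\in C([0,+\infty);\mathrm L^1(\R^d))$, which satisfies the equation in the sense of distributions. For every $r>0$, $\U(r+t,x)$ is such a solution. We take two facts from the general theory, for which we refer to~\cite{HP} if $p<1$ and to \cite[Chapter~9]{V} if $p>1$: for all $t>0$,
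\begin{equation}\label{Classical}
\ird{u(t,x)}=1\,,\qquad\mbox{and}\qquad\|u(t)\|_{\mathrm L^\infty(\R^d)}\le C\,t^{-d/\mu}\quad\mbox{if }p>1\,.
\end{equation}

For a probability density $f$, we denote the \emph{second moment} and the \emph{entropy} by
\[
\Theta[f]:=\frac1d\ird{|x|^2\,f}\,,\quad\E[f]:=\ird{f^p}\,.
\]
Let $\U^r:=\U(r,\cdot)$ and $\Theta_\star:=\Theta[\U^1]$, so that $\Theta[\U^r]=r^{2/\mu}\,\Theta_\star$ by scaling. As in~\cite{DT}, the \emph{delay} $\tau$ is given by
\begin{equation}\label{Match}
s(t)=t+\tau(t):=\Big(\frac{\Theta[u(t)]}{\Theta_\star}\Big)^{\mu/2}\,,\quad\mbox{that is,}\quad\Theta[u(t)]=\Theta\big[\U^{s(t)}\big]\,.
\end{equation}

The \emph{relative entropy} of $f$ with respect to $\U^r$ is
\begin{equation}\label{RelEnt}
\F f{\U^r}:=\ird{\Big[\frac{f^p-(\U^r)^p}{p-1}-V_r\,\big(f-\U^r\big)\Big]}\,.
\end{equation}
The integrand is nonnegative and vanishes only where $f=\U^r$. Indeed, where $\U^r>0$, $V_r$ is the slope at $\U^r$ of the strictly convex function $z\mapsto z^p/(p-1)$. Where $\U^r=0$, we have $p>1$ and $V_r\le0$. Hence
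\begin{equation}\label{Pos}
\F f{\U^r}\ge0\,,\quad\mbox{with equality if and only if }f=\U^r\mbox{ a.e.}
\end{equation}
When $p>1$, the pressure $\frac p{p-1}\,(\U^r)^{p-1}$ is continued in~\eqref{RelEnt} as a polynomial outside the support of $\U^r$. This convention is explicit in~\cite{OW} and implicit in the computation of the best matching function in~\cite{DT}. Remark~(ii) of Section~\ref{Sec:Delays} shows that it is necessary.

\begin{thm}\label{Thm:Main}
Let $p>\frac d{d+2}$, $p\neq1$, and let $u$ solve~\eqref{Eq}--\eqref{Data}. For every $t\ge0$, the function $r\mapsto\F{u(t)}{\U^r}$ attains its minimum at $r=t+\tau(t)$. The minimizer is unique whenever $\E[u(t)]$ is finite, and in particular for all $t>0$. The delay is locally absolutely continuous on $[0,+\infty)$ and
\begin{equation}\label{Speed}
\tau'(t)=(p-1)\,\frac{\F{u(t)}{\U^{s(t)}}}{\E\big[\U^{s(t)}\big]}\quad\mbox{for a.e. }t>0\,.
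\end{equation}
Consequently $\tau$ is nondecreasing if $p>1$ and nonincreasing if $p<1$.
\end{thm}

In \cite[Theorem~3]{DT} the assumption is $p\ge1-\frac1d$. This implies $p>\frac d{d+2}$ unless $d=1$ and $p\le\frac13$, or $d=2$ and $p=\frac12$. In those cases there is no Barenblatt function with finite second moment, so $\tau$ is not defined. Theorem~\ref{Thm:Main} therefore covers every case in which that statement has a meaning, and its range is larger if $d\ge3$.

\section{The second moment}\label{Sec:Moment}

Here we check, by a routine truncation, that $|x|^2$ can be used as a test function.

\begin{lem}\label{Lem:Moment}
Under the assumptions of Theorem~\ref{Thm:Main}, $\E[u(t)]$ is finite for $t>0$, and also for $t=0$ if $p<1$. Moreover,
\begin{equation}\label{Moment}
\Theta[u(t)]=\Theta[u_0]+2\int_0^t\E[u(t')]\,dt'<+\infty\quad\forall\,t\ge0\,.
\end{equation}
\end{lem}

\begin{proof}
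Take a smooth function $\chi$ with $0\le\chi\le1$, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$, and let $\varphi_R(x):=R^2+\chi(x/R)\,(|x|^2-R^2)$. With constants $C$ independent of $R$,
\[
\min\{|x|^2,R^2\}\le\varphi_R\le|x|^2\,,\quad|\Delta\varphi_R|\le C\,\mathbf 1_{\{|x|\le2R\}}\,,
\]
and $\Delta\varphi_R=2\,d$ for $|x|<R$. Since $\varphi_R-R^2$ has compact support and the mass is conserved, the equation gives
\begin{equation}\label{Trunc}
M_R(t):=\ird{\varphi_R\,u(t)}=M_R(0)+\int_0^t\ird{u^p\,\Delta\varphi_R}\,dt'\,.
\end{equation}
As $R\to+\infty$, $M_R(t)$ tends to $d\,\Theta[u(t)]$, finite or not. So~\eqref{Moment} follows by dominated convergence if $t\mapsto\E[u(t)]$ is locally integrable on $[0,+\infty)$.

\smallskip\noindent\emph{The fast diffusion case.} Let $W:=1+|x|^2$. Distinguishing whether or not $u\ge W^{-1/(1-p)}$, we see that $u^p\le W\,u+W^{-p/(1-p)}$. The last term is integrable because $p>d/(d+2)$. Since $|x|^2\le4\,\varphi_R$ for $|x|\le2R$,
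\[
\int_{|x|\le2R}u^p\,dx\le C\,(1+M_R)\,.
\]
By~\eqref{Trunc} and Gronwall's lemma, $1+M_R(t)\le(1+d\,\Theta[u_0])\,e^{Ct}$. Letting $R\to+\infty$ in the last display shows that $\E[u(t)]$ is locally bounded on $[0,+\infty)$.

\smallskip\noindent\emph{The porous medium case.} By~\eqref{Classical}, $\E[u(t)]\le\|u(t)\|_{\mathrm L^\infty(\R^d)}^{p-1}\le C\,t^{\frac2\mu-1}$, which is integrable at $t=0$.
\end{proof}

\section{Best matching and delays}\label{Sec:Delays}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Write $u=u(t)$ and $s=s(t)$. By Lemma~\ref{Lem:Moment} and $\Theta[u_0]>0$, $s$ is locally absolutely continuous on $[0,+\infty)$. The lemma applies to $\U$ as well as to $u$, so differentiating $\Theta[u]=\Theta[\U^s]$ in time gives
\[
\E[u]=(1+\tau')\,\E[\U^s]\quad\mbox{for a.e. }t>0\,.
\]
The functions $u$ and $\U^s$ have the same mass and the same second moment, so that $\ird{V_r\,(u-\U^s)}=0$ for every $r>0$. Therefore, by~\eqref{RelEnt},
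\begin{equation}\label{Key}
\boxed{\;\F u{\U^r}-\F{\U^s}{\U^r}=\frac{\E[u]-\E[\U^s]}{p-1}=\frac{\E[\U^s]}{p-1}\;\tau'\qquad\forall\,r>0\,,\;}
\end{equation}
where the first equality holds for every $t\ge0$ and the second for almost every $t$. Taking $r=s$ shows that the common value is $\F u{\U^s}$. The second equality is then~\eqref{Speed}, and~\eqref{Pos} gives $(p-1)\,\tau'\ge0$. The first equality reads
\[
\F u{\U^r}=\F u{\U^s}+\F{\U^s}{\U^r}\,,
\]
and by~\eqref{Pos} the last term is positive unless $r=s$. So $r=s$ is a minimizer, and it is the only one if $\E[u]<+\infty$.
\end{proof}

We end with three remarks, none of which is needed for the proof.
\begin{enumerate}
\item[(i)] \emph{The equality case.} If $t_1<t_2$, then $\tau(t_1)=\tau(t_2)$ if and only if $u(t)=\U^{t+\tau(t_1)}$ for all $t\in[t_1,t_2]$. Indeed, equality forces the monotone function $\tau$ to be constant on $[t_1,t_2]$. Then~\eqref{Speed} and~\eqref{Pos} identify $u(t)$ for almost every $t$ in this interval, hence for every such $t$ by continuity in $\mathrm L^1(\R^d)$. The converse follows from~\eqref{Match}.

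\item[(ii)] \emph{The convention for $p>1$.} Let $\mathcal D$ be defined by~\eqref{RelEnt} with $V_r$ replaced by its positive part $\frac p{p-1}\,(\U^r)^{p-1}$. Matching the moments does not in general minimize $\mathcal D$. To see this, take
\[
u_0=(1-\varepsilon)\,\U^1+\varepsilon\,\U^1(\cdot-y)\quad\mbox{with}\quad\varepsilon\,|y|^2=d\,\Theta_\star\,.
\]
Then $\Theta[u_0]=2\,\Theta_\star$, so $s=2^{\mu/2}$ for every $\varepsilon\in(0,1)$. As $\varepsilon\to0$, $u_0\to\U^1$ in $\mathrm L^p(\R^d)$. Hence $\mathcal D[u_0\,|\,\U^1]\to0$, whereas $\mathcal D[u_0\,|\,\U^s]\to\mathcal D[\U^1\,|\,\U^s]>0$. The monotonicity statement does not depend on the convention, since $\tau$ is defined by moments only.

\item[(iii)] \emph{The role of convexity.} By~\eqref{Key}, the sign of $\tau'(t)$ is equivalent to $(p-1)\,(\E[u]-\E[\U^s])\ge0$, which is the sharp moment--entropy inequality of~\cite{CHV,LYZ} for the density $u(t)$. The one inequality used above for the monotonicity is thus equivalent to the conclusion. The convexity or concavity of $\tau$, which follows from \cite[Theorem~2]{DT}, is a further property that is neither used nor proved here.
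\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BDNS}
Bonforte, M., Dolbeault, J., Nazaret, B., Simonov, N.: Stability in Gagliardo--Nirenberg--Sobolev inequalities: flows, regularity and the entropy method. Mem. Amer. Math. Soc. \textbf{308} (2025). arXiv:2007.03674

\bibitem{CHV}
Costa, J., Hero, A., Vignat, C.: On solutions to multivariate maximum $\alpha$-entropy problems. In: Lecture Notes in Computer Science, vol.~2683, pp.~211--226. Springer (2003)

\bibitem{C}
Csisz\'ar, I.: $I$-divergence geometry of probability distributions and minimization problems. Ann. Probab. \textbf{3}, 146--158 (1975)

\bibitem{DD}
Del~Pino, M., Dolbeault, J.: Best constants for Gagliardo--Nirenberg inequalities and applications to nonlinear diffusions. J. Math. Pures Appl. \textbf{81}, 847--875 (2002)

\bibitem{DT1}
Dolbeault, J., Toscani, G.: Fast diffusion equations: matching large time asymptotics by relative entropy methods. Kinet. Relat. Models \textbf{4}, 701--716 (2011). arXiv:1005.1994

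\bibitem{DT2}
Dolbeault, J., Toscani, G.: Best matching Barenblatt profiles are delayed. J. Phys. A \textbf{48}, 065206 (2015). arXiv:1408.6781

\bibitem{DT}
Dolbeault, J., Toscani, G.: Nonlinear diffusions: extremal properties of Barenblatt profiles, best matching and delays. arXiv:1501.03646 (2015)

\bibitem{FK}
Friedman, A., Kamin, S.: The asymptotic behavior of gas in an $n$-dimensional porous medium. Trans. Amer. Math. Soc. \textbf{262}, 551--563 (1980)

\bibitem{HP}
Herrero, M.A., Pierre, M.: The Cauchy problem for $u_t=\Delta u^m$ when $0<m<1$. Trans. Amer. Math. Soc. \textbf{291}, 145--158 (1985)

\bibitem{LYZ}
Lutwak, E., Yang, D., Zhang, G.: Cram\'er--Rao and moment-entropy inequalities for R\'enyi entropy and generalized Fisher information. IEEE Trans. Inform. Theory \textbf{51}, 473--478 (2005)

\bibitem{N}
Newman, W.I.: A Lyapunov functional for the evolution of solutions to the porous medium equation to self-similarity.~I. J. Math. Phys. \textbf{25}, 3120--3123 (1984)

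\bibitem{OW}
Ohara, A., Wada, T.: Information geometry of $q$-Gaussian densities and behaviors of solutions to related diffusion equations. J. Phys. A \textbf{43}, 035002 (2010). arXiv:0810.0624

\bibitem{R}
Ralston, J.: A Lyapunov functional for the evolution of solutions to the porous medium equation to self-similarity.~II. J. Math. Phys. \textbf{25}, 3124--3127 (1984)

\bibitem{V}
V\'azquez, J.L.: The Porous Medium Equation. Mathematical Theory. Oxford University Press, Oxford (2007)

\end{thebibliography}

\end{document}
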